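\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{restate}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^{2}}
\newcommand{\Mod}{\mathrm{Mod}^{\pm}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{The Weil--Petersson Metric on Teichm\"uller Space: Trees and Rigidity}
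\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Teichm\"uller space with the Weil--Petersson metric is quasi-isometrically rigid for every orientable surface of complexity at least four. Each quasi-isometry is uniformly close to a unique extended mapping class, and the quasi-isometry type determines the surface. This covers all thick Teichm\"uller spaces, including nine not reached by the work of Bowditch \cite{bowditchss,bowditchwp}. We also determine exactly which strongly separating curve graphs are rigid. For the genus two surfaces with one or two punctures this graph has uncountably many automorphisms, although Teichm\"uller space is rigid. Our main tool is a complex of handles, in which the fibers of the maps that forget a puncture can be recognized and then used to rebuild the circle at infinity of a surface group.
\end{abstract}

\maketitle
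\tableofcontents

\section{Introduction}

A metric space is \emph{quasi-isometrically rigid} if each of its quasi-isometries is at bounded distance from an isometry. Euclidean spaces and regular trees are far from rigid. Irreducible symmetric spaces of noncompact type and higher rank are rigid, because their flats intersect in an intricate pattern which quasi-isometries must respect \cite{kleinerleeb}. Apart from a few small surfaces, rigidity also holds for mapping class groups \cite{bkmm,hamenstadt}, curve complexes \cite{rafischleimer}, and the Teichm\"uller metric \cite{bowditchteich,emr}. This paper concerns the Weil--Petersson metric. We will find that it can be rigid even when the intersection pattern of its flats is not.

Let $S=S_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures, of \emph{complexity} $\xi(S)=3g-3+n$. Let $\cT(S)$ be its Teichm\"uller space with the Weil--Petersson metric. The extended mapping class group $\Mod(S)$ acts on $\cT(S)$ by isometries. Brock showed that $\cT(S)$ is quasi-isometric to the pants complex $\cP(S)$ \cite{brock}, so our results apply equally to both spaces. Their coarse geometry falls into three ranges. They are hyperbolic for $\xi(S)\leq 2$ \cite{brockfarb}, relatively hyperbolic for $\xi(S)=3$ \cite{brockmasur}, and thick for $\xi(S)\geq 4$ \cite{bdm,brockmasur,sultan}.

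Bowditch proved that, with finitely many exceptions, the spaces $\cT(S)$ are quasi-isometrically rigid and pairwise not quasi-isometric \cite{bowditchwp}. Mangioni--Sisto later gave another proof of rigidity for punctured spheres \cite{mangionisisto}. Bowditch's argument passes through the \emph{strongly separating curve graph} $\cC_{ss}(S)$. Its vertices are the separating curves which do not bound a twice punctured disk, and its edges record disjointness. What is needed is that this graph be \emph{rigid}, meaning that all of its automorphisms come from $\Mod(S)$. This holds for $g+n\geq 7$ by \cite{bowditchss}, and for $g\geq 3$, $n\leq 1$ by Brendle--Margalit and Kida \cite{brendlemargalit,kida}. In the thick range these results leave out nine surfaces:
\begin{equation}\label{eq:nine}
S_{1,4},\ S_{1,5},\ S_{2,1},\ S_{2,2},\ S_{2,3},\ S_{2,4},\ S_{3,2},\ S_{3,3},\ S_{4,2}.
\end{equation}
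Our main theorem settles the rigidity and classification problems throughout the thick range.

\begin{restate}{thm:main}
Let $\xi(S)\geq 4$. If $\cT(S')$ is quasi-isometric to $\cT(S)$, then $S'$ is homeomorphic to $S$. Moreover, for each $K$ there is a constant $D=D(K,S)$ such that every $(K,K)$-quasi-isometry of $\cT(S)$ is within distance $D$ of a unique element of $\Mod(S)$.
\end{restate}

We also finish the classification of the rigid strongly separating curve graphs. The graph is empty for $\xi(S)\leq 2$, and is an infinite set of isolated vertices for $\xi(S)=3$. For the other surfaces the answer is as follows.

\begin{restate}{thm:ss}
Let $\xi(S)\geq 4$. Then $\cC_{ss}(S)$ is rigid if and only if $S$ is neither $S_{2,1}$ nor $S_{2,2}$.
\end{restate}

In particular, for $S_{2,1}$ and $S_{2,2}$, Theorem \ref{thm:main} cannot be reduced to the rigidity of $\cC_{ss}(S)$. Our proof of Theorem \ref{thm:main} treats all surfaces with $g,n\geq 1$ together, and uses the results quoted above when $g=0$ or $n=0$. It requires disjoint strongly separating curves, and we make no claim about the rigidity of $\cT(S)$ when $\xi(S)\leq 3$.

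The method grows out of Sultan's study of thickness and divergence \cite{sultan}, which builds on Brock--Masur \cite{brockmasur}. Sultan records how the product regions of $\cP(S)$ chain together in a complex of separating multicurves. For $S_{2,1}$ he identifies the components of this complex with the fibers of the map which forgets the puncture, each of which is preserved by point pushing. He then uses a separation property of the corners where different components meet to bound thickness and divergence from below. We use the same fibers as invariants of a quasi-isometry.

In more detail, by Kent--Leininger--Schleimer \cite{kls} each fiber is a tree dual to a family of lines in the hyperbolic plane. Hence each half of a fiber determines an interval in the circle at infinity. If two intervals overlap, point pushing shows that the two half-trees stay close along an unbounded set. If the intervals are disjoint, a separation property shows that they do not. Thus the coarse positions of the fibers remember how the intervals overlap. This produces a homeomorphism of the circle, and then a mapping class. When there are several punctures the fibers are no longer connected components, and we recognize them by counting cycles of length eight.

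Half-planes were used to cut up the curve complex of a punctured surface by Leininger--Mj--Schleimer \cite{lms}. Deducing rigidity from a pattern of lines in the hyperbolic plane is an idea found in Schwartz \cite{schwartz} and Farb--Mosher \cite{farbmosher}. To pass from quasi-isometries to combinatorics we follow \cite{bhs,bowditchwp,mangionisisto}. We give that step in full, since we need it for small surfaces.

\section{Preliminaries}

\subsection{Curves and domains}

Curves are essential, simple, closed, and taken up to isotopy. The curve complex is denoted $\cC(S)$. A \emph{domain} is a component of complexity at least one of the complement of a possibly empty multicurve. When convenient we regard a domain as a punctured surface. No domain is disjoint from itself.

A side of a separating curve has \emph{type $(h,m)$} if it has genus $h$ and contains $m$ punctures of $S$. A separating curve is strongly separating exactly when both of its sides are domains. A \emph{handle} is a domain of type $(1,0)$, and a \emph{punctured handle} is one of type $(1,1)$. A domain is \emph{terminal} if it has type $(1,0)$ or $(0,3)$. Each side of a strongly separating curve contains a terminal domain.

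The \emph{weight} of a surface is $w=\xi+1$, so a pair of pants has weight one. If a multicurve cuts $S$ into pieces $V_{1},\dots,V_{k}$, and its dual graph has first Betti number $b$, then
\begin{equation}\label{eq:weight}
w(S)=b+\sum_{i} w(V_{i}), \qquad g=b+\sum_{i}\mathrm{genus}(V_{i}).
\end{equation}
The largest number of pairwise disjoint domains in $S$ is the \emph{rank} $\nu(S)=\lfloor w(S)/2\rfloor$ \cite{brockfarb}. A set of $\nu(S)$ pairwise disjoint domains is a \emph{complete family}. By \eqref{eq:weight}, its members have complexity at most two.

A graph is a \emph{join} if its vertices can be divided into two nonempty sets so that each vertex of one is adjacent to each vertex of the other. A complex is a join if its one-skeleton is.

\begin{lem}\label{lem:fill}
Let $V$ be a domain. Let $\cU$ be a nonempty family of domains, or of curves, of $V$ which is invariant under the mapping classes supported in $V$. Then a curve or domain disjoint from all members of $\cU$ is disjoint from $V$. Moreover, for any two members of $\cU$, some member intersects both. In particular the disjointness graph of $\cU$ is not a join.
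\end{lem}

\begin{proof}
Apply high powers of a pseudo-Anosov map of $V$ to one member of $\cU$. By \cite{mm1}, the images of a curve in that member leave every bounded subset of $\cC(V)$. So they eventually intersect any given curve or domain which intersects $V$.
\end{proof}

For $\xi(S)\geq 3$, the only nontrivial element of $\Mod(S)$ fixing every curve is the hyperelliptic involution of $S_{2,0}$; see \cite{primer}. The orbit of a curve is dense in the space of projective measured laminations. Hence for $\xi(S)\geq 4$ the action of $\Mod(S)$ on each orbit of curves is faithful.

\subsection{The pants complex and Teichm\"uller space}

For a multicurve $\mu$, let $\cQ(\mu)\subset\cP(S)$ be the set of pants decompositions containing $\mu$.

\begin{thm}[\cite{brock,wolpert,yamada}]\label{thm:brock}
The completion $\overline{\cT}(S)$ is a CAT(0) space which is equivariantly quasi-isometric to $\cP(S)$. For each curve $c$, the set of points at which $c$ is pinched is closed and convex. It corresponds to $\cQ(c)$ up to a Hausdorff distance depending only on $S$.
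\end{thm}

Each domain $U$ has a subsurface projection $\cP(S)\to\cC(U)$, and we write $d_{U}$ for the distance between projections. These maps are uniformly coarsely Lipschitz. If $c$ intersects $U$, then $\cQ(c)$ has uniformly bounded image in $\cC(U)$.

\begin{thm}[\cite{mm2}]\label{thm:mm}
The following hold, with constants depending only on $S$ and, in (2), on $M$.
\begin{enumerate}
\item If $U\subsetneq V$ are domains, a geodesic of $\cC(V)$ all of whose vertices intersect $U$ has bounded projection to $\cC(U)$.
\item For all large $M$, the distance between $P,P'\in\cP(S)$ agrees up to additive and multiplicative constants with the sum of those terms $d_{U}(P,P')$ which exceed $M$.
\item Any two points of $\cP(S)$ are joined by a \emph{hierarchy path}, that is, a quasi-geodesic whose projections are all unparameterized quasi-geodesics.
\end{enumerate}
\end{thm}

By (2), $\cQ(\mu)$ is a quasi-isometrically embedded copy of the product of the pants complexes of the domains complementary to $\mu$.

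\subsection{Hinges and quasi-flats}

Put $\nu=\nu(S)$. By a \emph{quasi-flat} we always mean a quasi-isometric embedding of $\R^{\nu}$, or its image.

\begin{thm}[\cite{behrstockminsky}]\label{thm:dimension}
Compact subsets of asymptotic cones of $\cT(S)$ have topological dimension at most $\nu$. The largest dimension of a Euclidean space which embeds quasi-isometrically in $\cT(S)$ is $\nu$.
\end{thm}

\begin{defn}[Hinge complex; compare \cite{bhs}]
A \emph{hinge} is a pair $(U,\zeta)$, where $U$ belongs to a complete family and $\zeta\in\partial\cC(U)$. The complex $\cB(S)$ has the hinges as vertices. A set of hinges spans a simplex if their domains are distinct members of one complete family.
\end{defn}

To a hinge $(U,\zeta)$ one associates a hierarchy ray in $\cP(U)$ whose projection to $\cC(U)$ converges to $\zeta$ \cite[Section 5]{bhs}. Any two such rays are at finite Hausdorff distance. Indeed, a hierarchy path joining far points of the two rays stays far from the base point in $\cC(U)$, and hence in $\cP(U)$. Since $\xi(U)\leq 2$, the space $\cP(U)$ is hyperbolic, so the rays are asymptotic.

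Given a simplex $\sigma$, choose a multicurve $\mu$ whose complementary domains are exactly the domains of $\sigma$. The \emph{orthant} $\cO(\sigma)\subset\cQ(\mu)$ is the product of the rays of the hinges of $\sigma$. It is well defined up to finite Hausdorff distance, and $\cO(\emptyset)$ is a point. For a finite subcomplex $\Lambda$, let $\cO(\Lambda)$ be the union of the orthants of its simplices.

\begin{thm}[\cite{bhs} Theorem A]\label{thm:quasiflats}
Every quasi-flat in $\cP(S)$ is at finite Hausdorff distance from $\cO(\Lambda)$ for some finite subcomplex $\Lambda\subset\cB(S)$.
\end{thm}

Take a complete family and two hinges on each of its members. We call the subcomplex $\Lambda$ which they span a \emph{standard sphere}. In this case $\cO(\Lambda)$ is coarsely a product of quasi-geodesic lines, and so is a quasi-flat.

\subsection{Tools from point pushing}\label{sec:push}

Let $\xi(S)\geq 3$, let $x$ be a puncture, and put $\bar S=S\cup\{x\}$. Let $\cC_{x}(S)$ be the subgraph of $\cC(S)$ spanned by the curves which remain essential in $\bar S$, and let $d_{x}$ be its path metric. It contains every strongly separating curve. Filling in $x$ gives a $1$-Lipschitz map $\cC_{x}(S)\to\cC(\bar S)$, written $c\mapsto\bar c$.

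Give $\bar S$ a complete hyperbolic metric of finite area, and realize its curves by geodesics. Let $p\colon\HH\to\bar S$ be the universal cover and fix a lift $\tilde x$ of $x$. The group $G=\pi_{1}(\bar S,x)$ acts on $\HH$ and on $S^{1}=\partial\HH$. By the Birman exact sequence, $G$ is also the point pushing subgroup of $\Mod(S)$.

For $z\in\HH$, let $f_{z}$ be the end of an isotopy of $\bar S$ which drags $x$ along the image of a path from $\tilde x$ to $z$. If $a$ is a curve of $\bar S$ missing $p(z)$, then $a_{z}=f_{z}^{-1}(a)$ is a curve of $S$ lying over $a$. Note that if $a$ and $a'$ are disjoint or equal, then so are $a_{z}$ and $a'_{z}$.

\begin{thm}[\cite{kls} Sections 3 and 7]\label{thm:kls}
Let $a$ be a curve of $\bar S$. The map $z\mapsto a_{z}$ induces a $G$-equivariant bijection from the components of $\HH\setminus p^{-1}(a)$ to the curves of $S$ lying over $a$. Write $R(c)$ for the component corresponding to $c$. Then:
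\begin{enumerate}
\item Distinct curves $c,c'$ over $a$ are disjoint if and only if $R(c)$ and $R(c')$ are adjacent.
\item For any disjoint $c,c'\in\cC_{x}(S)$, the closures of $R(c)$ and $R(c')$ meet.
\item The closure of $R(c)$ is the convex hull of the limit set of $\pi_{1}(V,x)$, where $V$ is the component of $\bar S\setminus c$ containing $x$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{kra,mm1}]\label{thm:kra}
A filling loop $\gamma\in G$ is pseudo-Anosov on $S$. In particular, for every curve $c$ the sequence $\gamma^{m}c$ leaves every bounded subset of $\cC(S)$.
\end{thm}

An element $f\in\Mod(S)$ fixing $x$ induces an automorphism of $G$, which is conjugation by a homeomorphism $\partial f$ of $S^{1}$. By Theorem \ref{thm:kls}(3), $\partial f$ carries the ideal boundary of $R(c)$ to that of $R(fc)$.

\begin{lem}\label{lem:dnb}
A homeomorphism $\psi$ of $S^{1}$ which normalizes $G$ equals $\partial f$ for some $f\in\Mod(S)$ fixing $x$.
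\end{lem}

\begin{proof}
Conjugation by $\psi$ preserves the set of parabolic elements, as these have exactly one fixed point. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{primer}, this automorphism of $G$ is induced by some $f$. Then $\psi^{-1}\partial f$ commutes with $G$. So it fixes the attracting point of each hyperbolic element, and these points are dense.
\end{proof}

\section{Complex of Handles}\label{sec:handles}

In this section we introduce two graphs which play the part of the separating complex of \cite{sultan}. The first can be read off from the coarse geometry of $\cT(S)$. The second is determined by the first and is a union of trees, which are fibers of the maps that fill in a puncture. We then show that automorphisms respect these trees.

\subsection{Terminal domains and handles}

\begin{defn}[Terminal graph]
For $\xi(S)\geq 4$, the graph $\cD(S)$ has the terminal domains as vertices, with edges between disjoint domains.
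\end{defn}

A terminal domain contains no strongly separating curve, and its complement is not terminal. So $U\mapsto\partial U$ identifies $\cD(S)$ with a full subgraph of $\cC_{ss}(S)$. \emph{From here to the end of Subsection \ref{sec:geometric} we assume that $\xi(S)\geq 4$, $g\geq 1$ and $n\geq 1$.} Thus $n\geq 4$ if $g=1$.

\begin{defn}[Complex of handles]
The vertices of the bipartite graph $\cH(S)$ are the handles and the punctured handles. A handle $H$ is joined to a punctured handle $Y$ if $H\subset Y$. The \emph{label} of $Y$, and of each edge at $Y$, is the puncture contained in $Y$.
\end{defn}

An automorphism of $\cD(S)$ or $\cH(S)$ is \emph{type preserving} if it preserves the set of handles. For vertices $u,v$ of either graph we write $d_{x}(u,v)=d_{x}(\partial u,\partial v)$.

\begin{defn}[Tame]
A type preserving automorphism $\phi$ of $\cD(S)$ or $\cH(S)$ is \emph{tame} if, for all handles $u,v$, all punctures $x$, and both signs,
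\begin{equation}\label{eq:tame}
\sup_{f\in\Mod(S)} d_{x}\bigl(\phi^{\pm 1}(fu),\phi^{\pm 1}(fv)\bigr)<\infty .
\end{equation}
\end{defn}

Every vertex is equal or adjacent to a handle, so \eqref{eq:tame} then holds for all vertices $u,v$. Composing with a mapping class preserves tameness.

For a domain $Z$, let $h(Z)$ be the set of handles contained in $Z$. If $Z,Z'$ are sides of separating curves and $Z$ has positive genus, then Lemma \ref{lem:fill} shows that $h(Z)\subset h(Z')$ if and only if $Z\subset Z'$. For a set $\cU$ of terminal domains, let $\cU^{\perp}$ be the set of handles disjoint from all members of $\cU$.

\begin{lem}\label{lem:extend}
For each type preserving automorphism of $\cD(S)$, there is a type preserving automorphism of $\cH(S)$ which agrees with it on handles.
\end{lem}

\begin{proof}
Call a nonempty set $\cU$ of terminal domains \emph{admissible} if it does not span a join, contains $g-1$ pairwise disjoint handles, and satisfies $|\cU^{\perp}|\geq 2$. Type preserving automorphisms preserve admissibility. It therefore suffices to show that the minimal sets of the form $\cU^{\perp}$, with $\cU$ admissible, are exactly the sets $h(Y)$, with $Y$ a punctured handle.

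Let $\cU$ be admissible. As it is not a join, it fills a single domain $V$. This domain has genus at least $g-1$ and is disjoint from the members of $\cU^{\perp}$. By \eqref{eq:weight}, exactly one complementary component $Z$ of $V$ has positive genus, and $Z$ has type $(1,m)$. Thus $\cU^{\perp}=h(Z)$. Since $|\cU^{\perp}|\geq 2$ we have $m\geq 1$, so $Z$ contains a punctured handle.

Conversely, the complement of a punctured handle $Y$ has genus $g-1$ and complexity $\xi(S)-3\geq 1$. Let $\cU$ be the set of terminal domains in it. By Lemma \ref{lem:fill}, $\cU$ is admissible and $\cU^{\perp}=h(Y)$.
\end{proof}

\subsection{Connected components and point pushing}

\begin{lem}\label{lem:connected}
If $S$ is $S_{2,1}$ or $S_{2,2}$, then $\cD(S)$ is bipartite, and each of $\cD(S)$ and $\cC_{ss}(S)$ has infinitely many components, all isomorphic. Otherwise both graphs are connected.
\end{lem}

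\begin{proof}
In either graph every vertex is equal or adjacent to a handle, and the pure mapping class group is transitive on handles. Hence this group is transitive on components.

For $S_{2,1}$ and $S_{2,2}$ we argue as in \cite{sultan}. Every strongly separating curve has genus one on both sides, so filling in all punctures turns it into a separating curve of $S_{2,0}$. All separating curves of $S_{2,0}$ arise, and no two distinct ones are disjoint. So there are infinitely many components. Each component of $\cD(S)$ maps to a pair of complementary handles of $S_{2,0}$, and adjacent vertices have different images. So $\cD(S)$ is bipartite.

For the other surfaces we use Putman's method \cite{putman}. It is enough to find a connected subgraph of $\cD(S)$ such that each of a set of generators of the pure mapping class group fixes one of its vertices. We use the standard Dehn twist generators \cite[Section 4.4]{primer}. Their curves are a meridian and a longitude in each of $g$ disjoint handles $H_{1},\dots,H_{g}$; curves $c_{i}$ meeting only the handles $H_{i}$ and $H_{i+1}$; and further copies of the meridian of $H_{1}$, which are separated from each other by the punctures and miss $H_{2},\dots,H_{g}$.

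If $g\geq 3$, the subgraph spanned by the $H_{i}$ works. If $g=2$ and $n\geq 3$, we add to it a domain of type $(0,3)$ disjoint from $H_{1}$, $H_{2}$ and $c_{1}$. If $g=1$, put the punctures on a circle parallel to the longitude, with one meridian passing through each gap. Take the neighborhoods of the arcs of this circle through three consecutive punctures, and the handles complementary to the arcs through all $n$ punctures. As $n\geq 4$, these span a connected subgraph, and each generating curve misses one of its domains of type $(0,3)$.
\end{proof}

Fix a puncture $x$, and consider the subgraph of $\cH(S)$ formed by the edges labeled $x$. It contains every handle. Filling in $x$ sends each of its vertices to a handle of $\bar S$, and sends adjacent vertices to the same handle. The vertices sent to a given handle $\bar H$ correspond to the curves over $\partial\bar H$. Thus Theorem \ref{thm:kls} gives the following.

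\begin{lem}\label{lem:trees}
The components of the subgraph formed by the edges labeled $x$ are the fibers over the handles $\bar H$ of $\bar S$. The fiber over $\bar H$ is the tree dual to $p^{-1}(\partial\bar H)$. The group $G$ preserves it, and is transitive on its handles and on its punctured handles. \qed
\end{lem}

We call these components \emph{$x$-trees}.

\subsection{Tame automorphisms permute the trees}

\begin{thm}\label{thm:labels}
Let $\phi$ be a tame automorphism of $\cH(S)$. There is a permutation $x\mapsto x'$ of the punctures such that $\phi$ takes $x$-trees to $x'$-trees.
\end{thm}

The proof rests on a way of telling labels apart. Let $Y,Y'$ be punctured handles containing a handle $H$. We say that $Y$ is \emph{transverse} to $Y'$ at $H$ if, for some handle $H_{1}$, there are infinitely many handles $H_{2}$ such that the path $H_{1},Y,H,Y',H_{2}$ lies on an embedded cycle of length eight. Type preserving automorphisms preserve transversality.

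An arc $\alpha$ from $\partial H$ to a puncture determines a punctured handle $Y(\alpha)$, the regular neighborhood of $H\cup\alpha$. Every punctured handle containing $H$ has this form.

\begin{lem}\label{lem:octagon}
Transverse punctured handles have different labels. If $\alpha,\alpha'$ are disjoint arcs from $\partial H$ to different punctures, then $Y(\alpha)$ is transverse to $Y(\alpha')$ at $H$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:labels}]
Fix a handle $H$, and color each arc $\alpha$ from $\partial H$ to a puncture by the label of $\phi(Y(\alpha))$. By Lemma \ref{lem:octagon}, disjoint arcs to different punctures have different colors. Suppose $\alpha,\alpha'$ both end at $x$ and are otherwise disjoint. Each component of the complement of $H\cup\alpha\cup\alpha'$ is adjacent to $\partial H$. So there are pairwise disjoint arcs from $\partial H$ to the other $n-1$ punctures which miss $\alpha\cup\alpha'$. These use $n-1$ colors, and $\alpha,\alpha'$ must both have the remaining color.

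If instead $\alpha$ crosses $\alpha'$, follow $\alpha$ from $\partial H$ until it first meets $\alpha'$, and then run alongside $\alpha'$ to $x$. The new arc misses $\alpha'$ and has fewer crossings with $\alpha$ than $\alpha'$ does. By induction, all arcs to $x$ have the same color. Hence $\phi$ takes adjacent edges with equal labels to edges with equal labels. The same holds for $\phi^{-1}$, so $\phi$ permutes the set of all trees of Lemma \ref{lem:trees}.

Now suppose $\Gamma_{1},\Gamma_{2}$ are $x$-trees, while $\phi(\Gamma_{1})$ is a $y$-tree and $\phi(\Gamma_{2})$ is a $y'$-tree with $y'\neq y$. The group $G$ preserves $\Gamma_{1}$ and has two orbits of vertices in $\Gamma_{2}$. So by \eqref{eq:tame}, $\phi(\Gamma_{2})$ lies in a bounded $d_{y}$-neighborhood of $\phi(\Gamma_{1})$. Filling in $y$ sends $\phi(\Gamma_{1})$ to a single curve, and hence sends $\phi(\Gamma_{2})$ to a bounded subset of $\cC(S\cup\{y\})$. But this subset is invariant under pushing $y'$ along any loop, contradicting Theorem \ref{thm:kra}. Thus the label of $\phi(\Gamma)$ depends only on the label of $\Gamma$. Applying this to $\phi^{-1}$ as well, we see that the induced map on labels is a permutation.
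\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:octagon}]
Let $X$ be a set of at most two punctures. Write $H\sim_{X}H'$ if $\partial H$ and $\partial H'$ are isotopic in $S\cup X$. For distinct handles $H,H'$ in a punctured handle $Y$, we claim that
\begin{equation}\label{eq:fill}
H\sim_{X}H' \iff X \text{ contains the label of } Y.
\end{equation}
If $X$ contains the label, both curves become isotopic to $\partial Y$. If not, the complement of $Y$ in $S\cup X$ is not a disk, because $g\geq 2$ or $n\geq 4$. So distinct curves of $Y$ stay distinct, which proves the claim.

Suppose $Y$ and $Y'$ have the same label $x$, and consider an embedded cycle
\[
H_{1},\ Y,\ H,\ Y',\ H_{2},\ Z,\ H_{3},\ Z',
\]
where $Z,Z'$ have labels $y,y'$. If $y\notin X=\{x,y'\}$, then $H_{2}\sim_{X}H\sim_{X}H_{1}\sim_{X}H_{3}$, contradicting \eqref{eq:fill} for $Z$. So $y\in\{x,y'\}$, and symmetrically $y'\in\{x,y\}$. It follows that $y=y'$. By Lemma \ref{lem:trees} the edges labeled $x$ form a forest, so $y\neq x$. Now $H_{2}\sim_{\{y\}}H_{1}$. By \eqref{eq:fill} for $Y'$, at most one handle $H_{2}\subset Y'$ satisfies this for given $H_{1}$ and $y$. Thus each $H_{1}$ allows at most $n-1$ handles $H_{2}$, and $Y$ is not transverse to $Y'$.

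For the second statement, let $\alpha,\alpha'$ end at $x,y$. Let $W$ be the regular neighborhood of $H\cup\alpha\cup\alpha'$, a domain of type $(1,2)$. Given disjoint arcs from $\partial W$ to different punctures of $W$, we remove from $W$ a regular neighborhood of their union with $\partial W$. We denote the result by listing the arcs in brackets. One arc gives a punctured handle, and two arcs give a handle.

Continue $\alpha$ and $\alpha'$ across the twice punctured annulus $W\setminus H$ by disjoint arcs $\beta$ and $\delta$, joining $x$ and $y$ to $\partial W$. Then $Y(\alpha)=[\delta]$, $Y(\alpha')=[\beta]$ and $H=[\beta,\delta]$. Choose an arc $\beta'$ from $\partial W$ to $x$, otherwise disjoint from $\beta\cup\delta$, so that $\beta\cup\beta'$ does not separate $W$. The complement of $\beta\cup\beta'$ in $W$ is an annulus containing the puncture $y$. In it lies a curve which is nonseparating in $W$ and crosses $\delta$ once. Let $\delta_{m}$ be the image of $\delta$ under the $m$th power of the Dehn twist about this curve. We obtain a cycle
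\[
[\beta',\delta],\ [\delta],\ [\beta,\delta],\ [\beta],\ [\beta,\delta_{m}],\ [\delta_{m}],\ [\beta',\delta_{m}],\ [\beta'].
\]

To compare its vertices, fill in $x$ and $y$ and collapse $\partial W$ to a point, obtaining a torus. The complement of each vertex becomes a disk containing its defining arcs. So the vertex determines the homotopy classes of these arcs in the torus, relative to their endpoints. The classes of $\beta$ and $\beta'$ are distinct, as are the classes of the $\delta_{m}$ for $m\in\Z$. Hence the cycle is embedded for $m\neq 0$, and the handles $[\beta,\delta_{m}]$ are pairwise distinct. This is transversality, with $H_{1}=[\beta',\delta]$.
\end{proof}

\section{The Circle at Infinity}\label{sec:circle}

This section is devoted to the following theorem.

\begin{thm}\label{thm:tame}
Every tame automorphism of $\cH(S)$ is induced by an element of $\Mod(S)$.
\end{thm}

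In Subsection \ref{sec:separation} we prove a separation property for the edges of the trees. In Subsection \ref{sec:homeo} we use it to build a homeomorphism of the circle, and in Subsection \ref{sec:geometric} we show that this homeomorphism comes from a mapping class. The last subsection gives applications. We fix a puncture $x$ and keep the notation of Subsection \ref{sec:push}.

\subsection{Separation property of edges}\label{sec:separation}

An edge of an $x$-tree cuts it into two \emph{half-trees}. The edge is dual to a line in $\HH$, which we call a \emph{wall}. So the walls are the lifts of the boundaries of the handles of $\bar S$. They are axes of elements of the discrete group $G$, and hence distinct walls have no common endpoint.

A half-tree $A$ consists of those vertices $u$ of its tree for which $R(\partial u)$ lies in a certain open half-plane $E(A)$ bounded by a wall. Let $I(A)\subset S^{1}$ be the open interval at infinity of $E(A)$. Let $\cI$ be the set of all such intervals. For $I\in\cI$, let $I^{*}\in\cI$ be the other interval with the same endpoints.

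\begin{lem}\label{lem:dense}
The following hold.
\begin{enumerate}
\item For each $x$-tree $\Gamma$, every nonempty open subset of $S^{1}$ contains $I(A)$ for some half-tree $A\subset\Gamma$.
\item Every half-tree is unbounded with respect to $d_{x}$.
\item Every complete geodesic of $\HH$ crosses at least two walls transversely.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a wall of $\Gamma$. Choose a hyperbolic element of $G$ whose attracting point is in the given set and whose repelling point is not an endpoint of the wall. Its high powers move one of the two intervals of the wall into the set.

(2) Let $A$ be a half-tree and $u\in A$. Some filling element $\gamma\in G$ has its attracting point in $I(A)$, as we may conjugate any given one. For large $m$ the region $\gamma^{m}R(\partial u)$ meets $E(A)$, so $\gamma^{m}u\in A$. Now use Theorem \ref{thm:kra} and the inequality $d_{x}\geq d_{\cC(S)}$.

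(3) By iterating a pseudo-Anosov map we find four distinct handle boundaries in $\bar S$ which form two filling pairs. The complementary regions of a filling pair are disks and once punctured disks, which contain no complete geodesic. So every complete geodesic in $\bar S$ crosses a curve of each pair.
\end{proof}

The next lemma serves us as the separation property of corners serves in \cite{sultan}. Note that the two half-trees may belong to different $x$-trees.

\begin{lem}\label{lem:separation}
Let $A,B$ be half-trees with $I(A)\cap I(B)=\emptyset$, and let $e$ be the edge which cuts off $A$. If $u\in A$ and $v\in B$ satisfy $d_{x}(u,v)\leq r$, then $u$ is within $d_{x}$-distance $2r$ of an endpoint of $e$.
\end{lem}

\begin{proof}
Let $\partial u=c_{0},c_{1},\dots,c_{m}=\partial v$ be a path in $\cC_{x}(S)$ with $m\leq r$. Let $\ell$ be the wall dual to $e$, which is a lift of $\bar c_{0}$. By Theorem \ref{thm:kls}(2), the union of the closures of the regions $R(c_{j})$ is connected. It meets both $E(A)$ and $E(B)$, and these half-planes are disjoint. Therefore the closure of some $R(c_{k})$ contains a point $z_{0}\in\ell$.

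Choose $z\in R(c_{k})$ outside $p^{-1}(\bar c_{0}\cup\dots\cup\bar c_{k})$, so close to $z_{0}$ that it lies in one of the two components of $\HH\setminus p^{-1}(\bar c_{0})$ adjacent to $\ell$. In the sequence
\[
(\bar c_{0})_{z},\ (\bar c_{1})_{z},\ \dots,\ (\bar c_{k})_{z}
\]
consecutive curves are disjoint or equal. The first is the boundary of an endpoint of $e$, and the last is $c_{k}$. So this endpoint is within distance $2k$ of $u$.
\end{proof}

\subsection{Tame automorphisms act on the circle}\label{sec:homeo}

In this subsection, $\phi$ is a tame automorphism of $\cH(S)$ which permutes the $x$-trees. It therefore permutes their half-trees.

\begin{lem}\label{lem:overlap}
For half-trees $A$ and $B$, the intervals $I(A),I(B)$ intersect if and only if $I(\phi A),I(\phi B)$ intersect.
\end{lem}

\begin{proof}
Suppose $I(A)$ meets $I(B)$. By Lemma \ref{lem:dense}(1) there is a half-tree $A'$ in the tree of $A$ with $I(A')\subset I(A)\cap I(B)$. Then $A'\subset A$ and $E(A')\subset E(B)$.

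Choose a handle $u_{0}$ in the tree of $A$ and a vertex $v_{0}$ in the tree of $B$ so that $R(\partial u_{0})$ meets $R(\partial v_{0})$. By Lemma \ref{lem:trees}, each handle of $A'$ equals $\gamma u_{0}$ for some $\gamma\in G$. For such $\gamma$ the region $\gamma R(\partial v_{0})$ meets $E(A')$, so $\gamma v_{0}\in B$. By tameness, $d_{x}(\phi(\gamma u_{0}),\phi(\gamma v_{0}))$ is bounded independently of $\gamma$. Hence $\phi A'$ lies in a bounded neighborhood of $\phi B$.

By Lemma \ref{lem:dense}(2), $\phi A'$ is an unbounded subset of $\phi A$. So Lemma \ref{lem:separation} shows that $I(\phi A)$ meets $I(\phi B)$. The converse is the same argument for $\phi^{-1}$.
\end{proof}

\begin{lem}\label{lem:homeo}
There is a homeomorphism $\psi$ of $S^{1}$ such that $\psi(I(A))=I(\phi A)$ for every half-tree $A$.
\end{lem}

\begin{proof}
For $I,J\in\cI$, we have $I\subset J$ exactly when $I\cap J^{*}=\emptyset$. Also $\phi$ takes complementary half-trees to complementary half-trees. So by Lemma \ref{lem:overlap}, the rule $I(A)\mapsto I(\phi A)$ is a well defined bijection of $\cI$ which respects inclusion and commutes with $*$. We denote it by $\phi$ as well. For $\zeta\in S^{1}$, put
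\[
\Psi(\zeta)=\bigcap_{\zeta\in I\in\cI}\overline{\phi I}.
\]
By Lemma \ref{lem:dense}(1), finitely many intervals containing $\zeta$ contain a common $J\in\cI$, and then their images all contain $\phi J$. By compactness, $\Psi(\zeta)$ is nonempty.

Suppose $\Psi(\zeta)$ contains distinct points $\eta,\eta'$. By Lemma \ref{lem:dense}(3) there are intervals $J_{1},J_{2}\in\cI$, belonging to distinct walls, with $\eta\in J_{i}$ and $\eta'\in J_{i}^{*}$. The intervals $\phi^{-1}J_{1}$ and $\phi^{-1}J_{2}$ also belong to distinct walls. So for some $i$, the point $\zeta$ is not an endpoint of $\phi^{-1}J_{i}$, and lies in $\phi^{-1}J_{i}$ or $\phi^{-1}J_{i}^{*}$. Then $\Psi(\zeta)$ lies in the closure of $J_{i}$ or of $J_{i}^{*}$, a contradiction. Hence $\Psi(\zeta)$ is a single point, which we call $\psi(\zeta)$. By construction, $\psi(I)\subset\overline{\phi I}$ for all $I\in\cI$.

Let $N$ be an open neighborhood of $\psi(\zeta)$. By compactness there are $I_{1},\dots,I_{k}\in\cI$ containing $\zeta$ with $\bigcap\overline{\phi I_{j}}\subset N$. Then $\psi(\bigcap I_{j})\subset N$, so $\psi$ is continuous.

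In the same way $\phi^{-1}$ gives a continuous map $\psi'$, and $\psi'\psi(I)\subset\overline{I}$ for all $I\in\cI$. By Lemma \ref{lem:dense}(3), the closures of the intervals containing $\zeta$ intersect only in $\zeta$. So $\psi'\psi$ is the identity, and likewise $\psi\psi'$. Finally, $\psi(I)$ is an open subset of $\overline{\phi I}$ and hence lies in $\phi I$. The same statement for $\psi'$ gives equality.
\end{proof}

\subsection{Tame automorphisms are mapping classes}\label{sec:geometric}

We identify a line of $\HH$ with its pair of endpoints, so that homeomorphisms of $S^{1}$ act on lines. For a curve $c$ of $\bar S$, let $L_{c}$ be the set of its lifts.

\begin{lem}\label{lem:normalize}
Let $\psi$ be a homeomorphism of $S^{1}$ which permutes the sets $L_{a}$, where $a$ ranges over the boundaries of the handles of $\bar S$. Then $\psi$ normalizes $G$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
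Let $\phi$ be tame. By Theorem \ref{thm:labels}, after composing with a mapping class we may assume that $\phi$ permutes the $x$-trees. The homeomorphism $\psi$ of Lemma \ref{lem:homeo} takes the walls of each $x$-tree onto the walls of its image. By Lemmas \ref{lem:normalize} and \ref{lem:dnb}, $\psi=\partial f$ for some $f\in\Mod(S)$ fixing $x$. Replacing $\phi$ by $f^{-1}\phi$, we have $E(\phi A)=E(A)$ for every half-tree $A$.

Each handle $H$ lies in an $x$-tree, and $R(\partial H)$ is the intersection of the half-planes $E(A)$ with $H\in A$. So $R(\partial\phi H)=R(\partial H)$, and hence $\partial\phi H=\partial H$. Only one side of this curve is a handle, so $\phi H=H$. A punctured handle is determined by the handles it contains. Therefore $\phi$ is the identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normalize}]
Let $\hat G$ be the group of orientation preserving homeomorphisms of $S^{1}$ which preserve $L_{a}$ for every handle boundary $a$. It contains $G$ and is normalized by $\psi$. We show that $G$ is characteristic in $\hat G$.

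\textbf{1. $\hat G$ preserves $L_{c}$ for every curve $c$.} Choose a handle boundary $a$ crossing $c$, and let $a_{m}$ be its image under the $m$th power of the Dehn twist about $c$. The length of $a_{m}$ outside a collar of $c$ is bounded, while its twisting about $c$ tends to infinity. So a subsequence converges in the Hausdorff topology to a lamination consisting of $c$ and a nonempty finite set of isolated leaves spiraling onto $c$. The set of lifts of the leaves is the limit of the sets $L_{a_{m}}$ in the space of lines, and is therefore $\hat G$-invariant. Its set of non-isolated points is $L_{c}$.

\textbf{2. If $\theta\in\hat G$ fixes both endpoints of a line $\ell\in\bigcup_{c}L_{c}$ and a third point, then $\theta=1$.} Suppose a lift of a curve $c'$ crosses $\ell$. The lifts of $c'$ crossing $\ell$ are disjoint, and form finitely many orbits under the stabilizer of $\ell$ in $G$. So on each side of $\ell$ their endpoints form a monotone sequence, indexed by $\Z$, running from one endpoint of $\ell$ to the other. The map $\theta$ shifts both sequences by the same integer. It fixes a point on one side of $\ell$, so this integer is zero.

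Thus $\theta$ fixes the endpoints of every line of $\bigcup_{c}L_{c}$ which crosses $\ell$, and we can repeat the argument with any of these lines. The preimage of a filling pair of curves is connected and crosses $\ell$. The endpoints of its lines are dense in $S^{1}$, so $\theta=1$.

\textbf{3. $G$ has index at most two in $\hat G$.} As $\bar S$ has positive genus, it contains curves $c,c'$ which cross exactly once. Then $G$ is transitive on the crossing pairs in $L_{c}\times L_{c'}$. An element of $\hat G$ stabilizing such a pair either fixes all four endpoints or reverses both lines. By Step 2, the stabilizer has order at most two.

\textbf{4. Conclusion.} If $\hat G=G$ we are done. Otherwise, an element of $\hat G\setminus G$ normalizes $G$, so it has the form $\partial f$ by Lemma \ref{lem:dnb}. The image of $f$ in $\Mod(\bar S)$ is nontrivial, and fixes every curve by Step 1. Since $\xi(\bar S)\geq 3$, we have $\bar S=S_{2,0}$ and this image is the hyperelliptic involution. So $\hat G$ is the orbifold fundamental group of a sphere with six cone points of order two. This group is generated by involutions, and hence $G$ is its only torsion free subgroup of index two.
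\end{proof}

\subsection{Applications to graphs of separating curves}

\begin{cor}\label{cor:terminal}
Let $\xi(S)\geq 4$ and $g,n\geq 1$, and let $\phi$ be an automorphism of $\cD(S)$. In each of the following cases, $\phi$ is induced by an element of $\Mod(S)$:
\begin{enumerate}
\item $\phi$ is type preserving and tame;
\item $\phi$ is type preserving, and $S$ is neither $S_{2,1}$ nor $S_{2,2}$;
\item $S$ is $S_{1,4}$ or $S_{1,5}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{lem:extend} and Theorem \ref{thm:tame}, $\phi$ agrees with a mapping class on handles. By Lemma \ref{lem:fill}, a domain of type $(0,3)$ is determined by the handles disjoint from it.

(2) By Lemma \ref{lem:connected}, $\cD(S)$ is connected. The supremum in \eqref{eq:tame} is at most the distance from $u$ to $v$ in $\cD(S)$, so (1) applies.

(3) Here two terminal domains of the same type are never disjoint. So $\cD(S)$ is a connected bipartite graph whose parts are the two types. By (2), the type preserving automorphisms form a copy of $\Mod(S)$ of index at most two in the automorphism group. Suppose $\phi$ exchanges the types. Conjugation by $\phi$ is an automorphism of $\Mod(S)$. For a torus with at least three punctures, all such automorphisms are inner \cite{korkmaz}. After composing with a mapping class, we may therefore assume that $\phi$ commutes with $\Mod(S)$. Then for a handle $H$, the distinct curves $\partial H$ and $\partial\phi H$ have the same stabilizer. This is false, as is shown by the twist about a curve which misses one of them and crosses the other.
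\end{proof}

\begin{thm}\label{thm:ss}
Let $\xi(S)\geq 4$. Then $\cC_{ss}(S)$ is rigid if and only if $S$ is neither $S_{2,1}$ nor $S_{2,2}$.
\end{thm}

\begin{proof}
For $S_{2,1}$ and $S_{2,2}$, permuting the components in Lemma \ref{lem:connected} gives uncountably many automorphisms. Rigidity is known for $g+n\geq 7$ \cite{bowditchss} and for closed surfaces of genus at least three \cite{brendlemargalit,kida}. So we may assume that $S$ is $S_{1,4}$ or $S_{1,5}$, or else that $g\geq 2$, $n\geq 1$ and $S$ is not one of the two exceptions. Let $\phi$ be an automorphism of $\cC_{ss}(S)$.

If a vertex bounds a terminal domain, its link is not a join, by Lemma \ref{lem:fill}. Otherwise there are vertices on both of its sides, and its link is a join. So $\phi$ preserves $\cD(S)$.

Suppose $g\geq 2$. A clique with $k$ vertices cuts $S$ into $k+1$ pieces. Hence $k+1\leq|\chi(S)|$, with equality exactly when each piece has Euler characteristic $-1$. The boundary of a handle lies in a clique attaining equality: cut $S$ into $g$ handles, $g-2$ pairs of pants and $n$ punctured annuli. The boundary of a domain of type $(0,3)$ does not, since that domain would be one of the pieces. So $\phi$ is type preserving on $\cD(S)$.

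In all cases, Corollary \ref{cor:terminal} now lets us assume that $\phi$ is the identity on $\cD(S)$. For any other vertex $c$, the curve $\phi(c)$ is disjoint from the boundaries of all terminal domains on either side of $c$. By Lemma \ref{lem:fill}, $\phi(c)=c$.
\end{proof}

\section{Rigidity of Teichm\"uller Spaces}\label{sec:rigidity}

We now turn to quasi-isometries, working with the pants complex by way of Theorem \ref{thm:brock}. In Subsection \ref{sec:hinges} we show that a quasi-isometry induces an isomorphism of terminal graphs. The method there is that of \cite{bhs}, as adapted to pants complexes of spheres in \cite{mangionisisto}; see also \cite{bowditchwp}. In Subsection \ref{sec:classification} we recover the surface from its hinge complex. In Subsection \ref{sec:rigid} we obtain uniform estimates, verify tameness, and prove the main theorem.

\subsection{Quasi-isometries act on terminal domains}\label{sec:hinges}

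A set is the \emph{coarse intersection} of $X_{1}$ and $X_{2}$ if it is at finite Hausdorff distance from $N_{r}(X_{1})\cap N_{r}(X_{2})$ for all large $r$.

\begin{lem}\label{lem:hingeiso}
A quasi-isometry $\Phi\colon\cP(S)\to\cP(S')$ induces an isomorphism $\Phi_{*}\colon\cB(S)\to\cB(S')$ such that $\Phi(\cO(\sigma))$ is at finite Hausdorff distance from $\cO(\Phi_{*}\sigma)$ for every simplex $\sigma$.
\end{lem}

\begin{proof}
We first show that the coarse intersection of $\cO(\sigma)$ and $\cO(\tau)$ is $\cO(\sigma\cap\tau)$. The latter lies in a bounded neighborhood of both orthants. Conversely, let $(U,\zeta)$ be a vertex of $\sigma$ but not of $\tau$. If $U$ is a domain of $\tau$, then $\cO(\tau)$ projects in $\cC(U)$ to a ray converging to a point other than $\zeta$. If $U$ is properly contained in a domain of $\tau$, this projection is bounded by Theorem \ref{thm:mm}(1). Otherwise $U$ intersects the multicurve defining $\cO(\tau)$, and the projection is again bounded. In each case, the $U$-coordinate is bounded on $\cO(\sigma)\cap N_{r}(\cO(\tau))$ for every $r$, as required.

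It follows that for finite subcomplexes, the coarse intersection of $\cO(\Lambda_{1})$ and $\cO(\Lambda_{2})$ is $\cO(\Lambda_{1}\cap\Lambda_{2})$. An orthant does not lie in a bounded neighborhood of its proper faces. So $\cO(\Lambda_{1})$ lies in a bounded neighborhood of $\cO(\Lambda_{2})$ if and only if $\Lambda_{1}\subset\Lambda_{2}$.

By Theorem \ref{thm:dimension}, $\nu(S)=\nu(S')$, so $\Phi$ takes quasi-flats to quasi-flats. Each boundary $\partial\cC(U)$ is infinite, so every simplex is the intersection of two standard spheres. By Theorem \ref{thm:quasiflats}, the image of each orthant, and hence of each $\cO(\Lambda)$, is at finite Hausdorff distance from $\cO(\Lambda')$ for a unique finite subcomplex $\Lambda'\subset\cB(S')$. The same holds for a quasi-inverse of $\Phi$. So $\Lambda\mapsto\Lambda'$ is an isomorphism between the posets of finite subcomplexes. Vertices are the minimal nonempty subcomplexes, and simplices are those which are not unions of two proper subcomplexes. Therefore this isomorphism comes from a simplicial one.
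\end{proof}

The link of a hinge $(U,\zeta)$ depends only on $U$, and we denote it by $\Lk(U)$. It is the simplicial join of the complexes $\cB(V)$, where $V$ ranges over the complementary components of $U$ which are domains. By Lemma \ref{lem:fill}, no $\cB(V)$ is a join. A terminal domain belongs to a complete family, since its complement has weight $w(S)-2$. We order links by inclusion.

\begin{lem}\label{lem:recognize}
Let $\xi(S)\geq 3$, and let $U,U'$ each belong to a complete family.
\begin{enumerate}
\item If $U$ is terminal and $\Lk(U)\subset\Lk(U')$, then $U'=U$.
\item If $w(S)$ is even, then no link properly contains another, and $U$ is terminal if and only if $\Lk(U)$ is not a join.
\item If $w(S)$ is odd, then $U$ is terminal if and only if $\Lk(U)$ is not a join, is maximal, and is not minimal.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), Lemma \ref{lem:fill} shows that $U'$ is disjoint from the complement of $U$. So $U'\subset U$, and $U$ has complexity one.

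By \eqref{eq:weight}, in a surface of even weight the members of a complete family all have complexity one, and they are all of the pieces cut out by their boundaries. So if $w(S)$ is even, each member of a complete family is determined by the others. This gives the first claim of (2).

If $U$ is terminal, then its complement is connected and $\Lk(U)$ is not a join. Conversely, suppose $\Lk(U)$ is not a join. Then exactly one complementary component $V$ of $U$ is a domain, and $w(V)\geq 2\nu-2$. The boundary of $V$ cuts $S$ into $V$ and one other piece $W\supset U$. By \eqref{eq:weight}, $w(W)+b\leq w(S)-2\nu+2$. This leaves three cases, of which the last two require $w(S)$ to be odd.

\textbf{Case 1: $w(W)=2$ and $b=0$.} Then $U=W$ is terminal.

\textbf{Case 2: $w(W)=3$ and $b=0$.} Then $U$ is not terminal, and $W$ contains a terminal domain $U_{0}$. We have $\Lk(U)=\cB(V)\subset\Lk(U_{0})$, and the inclusion is proper by (1). So $\Lk(U)$ is not maximal.

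\textbf{Case 3: $w(W)=2$ and $b=1$.} Then $U=W$, and $w(V)$ is even. If $\Lk(U')\subset\Lk(U)$, then $U'$ is disjoint from a complete family of $V$, and hence from $V$. So $U'=U$, and $\Lk(U)$ is minimal.

It remains to show that $\Lk(U)$ is not minimal when $U$ is terminal and $w(S)$ is odd. In this case the complement of $U$ has odd weight, at least three. In it choose a pair of pants with one end at $\partial U$, and a second end at a puncture or, if there is none, at the boundary of a handle. Let $U'$ be the union of $U$ and this pair of pants. The complementary components of $U'$ have even weights, which sum to $2\nu-2$. So $U'$ belongs to a complete family. Since $U\subset U'$ we have $\Lk(U')\subset\Lk(U)$, and the inclusion is proper by (1).
\end{proof}

\begin{cor}\label{cor:induced}
Let $\xi(S)\geq 4$. If there is an isomorphism $\cB(S)\to\cB(S')$, then $\xi(S')=\xi(S)$. Moreover, there is an isomorphism $\phi\colon\cD(S)\to\cD(S')$ such that the hinges on each terminal domain $U$ are sent to the hinges on $\phi U$.
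\end{cor}

\begin{proof}
The dimension of the hinge complex is $\nu-1$. By Lemma \ref{lem:recognize}, the weight is odd exactly when some link properly contains another. So the complexities agree. The same lemma identifies the hinges with terminal domain, and shows that two of them have the same domain exactly when they have the same link. Finally, two disjoint terminal domains lie in a common complete family, since the piece between them has weight $w(S)-4$. So adjacency in $\cD(S)$ is detected by adjacency of hinges.
\end{proof}

\subsection{$\cT(S)$ determines $S$}\label{sec:classification}

\begin{lem}\label{lem:classify}
If $\xi(S)\geq 4$ and $\cB(S)$ is isomorphic to $\cB(S')$, then $S$ is homeomorphic to $S'$. If $\xi(S)\geq 6$, then the map $\phi$ of Corollary \ref{cor:induced} preserves the type of each terminal domain.
\end{lem}

\begin{proof}
We induct on the common complexity. In complexity four the surfaces are $S_{0,7},S_{1,4},S_{2,1}$, and in complexity five they are $S_{0,8},S_{1,5},S_{2,2}$. In genus zero, place seven of the punctures on a circle. The disks around three consecutive punctures form a cycle of length seven, so $\cD(S)$ is not bipartite. By Lemma \ref{lem:connected}, in genus one the bipartite graph $\cD(S)$ is connected, while in genus two it is bipartite and disconnected. This distinguishes the surfaces.

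Let $\xi(S)\geq 6$. The link of a terminal domain is the hinge complex of its complement, which has complexity $\xi(S)-2\geq 4$. By induction, $U$ and $\phi U$ have homeomorphic complements. The complement of a handle has genus $g-1$, and that of a domain of type $(0,3)$ has genus $g$.

Suppose $S'$ has genus $g'>g$. If $g\geq 1$, then $S$ has a terminal domain whose complement has genus $g-1$, and $S'$ has none. If $g=0$, then all terminal domains of $S'$ have planar complements. This forces $S'$ to be a torus with at most two punctures, contrary to $\xi(S')\geq 6$. By symmetry $g'=g$, so the surfaces are homeomorphic. The genus of the complement then determines the type.
\end{proof}

\subsection{$\cT(S)$ is quasi-isometrically rigid}\label{sec:rigid}

So far our Hausdorff distances have been finite but not uniform. The next lemma repairs this by a degree argument in the spirit of \cite{kleinerleeb}.

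\begin{lem}\label{lem:uniform}
For each $K$ there is $r=r(K,S)$ with the following property. If a $(K,K)$-quasi-flat lies in some bounded neighborhood of $\cQ(c)$ for a curve $c$, then it lies in $N_{r}(\cQ(c))$.
\end{lem}

\begin{proof}
Suppose not. By Theorem \ref{thm:brock} there are quasi-flats $F_{m}\colon\R^{\nu}\to\overline{\cT}(S)$ with uniform constants, and closed convex sets $C_{m}$, such that the numbers $s_{m}=\sup_{t}d(F_{m}(t),C_{m})$ are finite and tend to infinity. We may assume that $d(F_{m}(0),C_{m})\geq s_{m}/2$. Take the asymptotic cone with base points $F_{m}(0)$ and scaling constants $s_{m}$. It is a complete CAT(0) space $X$. In the limit we obtain a closed convex set $C\subset X$ and a bi-Lipschitz embedding $F\colon\R^{\nu}\to X$, with $d(F(t),C)\leq 1$ for all $t$ and $F(0)\notin C$.

Choose closed balls $B_{0}\subset B_{1}$ about the origin so that $F(B_{0})$ misses $C$ and is at distance more than $1$ from $F(\partial B_{1})$. Put $M=B_{1}\times[0,1]$. Let $\Theta\colon M\to X$ be the geodesic homotopy from $F|_{B_{1}}$ to its composition with the nearest point projection onto $C$. The image under $\Theta$ of $(\partial B_{1}\times[0,1])\cup(B_{1}\times\{1\})$ is compact and misses $F(B_{0})$. So there is a continuous map
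\[
q\colon\Theta(\partial M)\to B_{0}/\partial B_{0}\cong S^{\nu}
\]
which equals $F^{-1}$ on $F(B_{0})$ and sends all other points to the base point. The composition $q\Theta\colon\partial M\to S^{\nu}$ has degree $\pm 1$.

On the other hand, $\Theta(M)$ is compact, and so has dimension at most $\nu$ by Theorem \ref{thm:dimension}. Every map to $S^{\nu}$ from a closed subset of such a space extends to the whole space \cite[Theorem VI.4]{hurewiczwallman}. Hence $q\Theta$ extends over the ball $M$, and has degree zero. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:regions}
Let $\xi(S)\geq 4$. Let $\Phi$ be a $(K,K)$-quasi-isometry of $\cP(S)$, and let $\phi$ be the induced automorphism of $\cD(S)$. There is $r=r(K,S)$ such that $\Phi(\cQ(\partial U))\subset N_{r}(\cQ(\partial\phi U))$ for every terminal domain $U$.
\end{cor}

\begin{proof}
For one terminal domain of each type, fix a standard sphere on a complete family containing it, together with a parameterization of the associated quasi-flat. The stabilizer of $U$ has finitely many orbits in $\cQ(\partial U)$. So by translating these quasi-flats, we see that each $P\in\cQ(\partial U)$ is uniformly close to a quasi-flat $\cO(\Lambda)$ with uniform constants, where every maximal simplex of $\Lambda$ has a hinge on $U$.

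By Lemma \ref{lem:hingeiso}, $\Phi(\cO(\Lambda))$ is at finite Hausdorff distance from $\cO(\Phi_{*}\Lambda)$. Every maximal simplex of $\Phi_{*}\Lambda$ has a hinge on $\phi U$, so its orthant lies in $\cQ(\partial\phi U)$. Now apply Lemma \ref{lem:uniform}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\xi(S)\geq 4$. If $\cT(S')$ is quasi-isometric to $\cT(S)$, then $S'$ is homeomorphic to $S$. Moreover, for each $K$ there is a constant $D=D(K,S)$ such that every $(K,K)$-quasi-isometry of $\cT(S)$ is within distance $D$ of a unique element of $\Mod(S)$.
\end{thm}

\begin{proof}
The first statement follows from Lemmas \ref{lem:hingeiso} and \ref{lem:classify}. Two mapping classes at finite distance from each other induce the same map of $\cB(S)$, and hence of $\cD(S)$. So they are equal, which gives uniqueness.

For $g=0$ we have $n\geq 7$, and existence is Bowditch's theorem \cite{bowditchwp}; see also \cite[Theorem 6.1]{mangionisisto}. So assume $g\geq 1$. Let $\Phi$ be a $(K,K)$-quasi-isometry of $\cP(S)$, inducing $\phi$ on $\cD(S)$. We first show that $\phi$ is induced by a mapping class.

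\textbf{Case One: $n\geq 1$.} For $S_{1,4}$ and $S_{1,5}$ this is Corollary \ref{cor:terminal}(3). For the other surfaces $\phi$ is type preserving: in $S_{2,1}$ and $S_{2,2}$ all terminal domains are handles, and otherwise Lemma \ref{lem:classify} applies. By Corollary \ref{cor:terminal}(1), it suffices to check that $\phi$ is tame.

Fix handles $u,v$ and a puncture $x$. The distance between $\cQ(\partial fu)$ and $\cQ(\partial fv)$ does not depend on $f\in\Mod(S)$. By Corollary \ref{cor:regions}, the sets $\cQ(\partial\phi(fu))$ and $\cQ(\partial\phi(fv))$ are joined by a path in $\cP(S)$ of length at most some $k$ independent of $f$. Consecutive pants decompositions on this path share $\xi(S)-1\geq 3$ curves, of which at most one fails to lie in $\cC_{x}(S)$. Choosing a shared curve in $\cC_{x}(S)$ for each edge, we obtain $d_{x}(\phi(fu),\phi(fv))\leq k+1$. A quasi-inverse of $\Phi$ induces $\phi^{-1}$, so \eqref{eq:tame} holds for both signs.

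\textbf{Case Two: $n=0$.} A separating curve with sides $V,V'$ gives the pair of sets $\cU=h(V)$ and $\cU'=h(V')$. These sets are nonempty, do not span joins, satisfy $\cU'=\cU^{\perp}$ and $\cU=(\cU')^{\perp}$, and together contain $g$ pairwise disjoint handles.

Conversely, two sets with these properties fill disjoint domains whose genera sum to $g$. Cut $S$ along the boundaries of these domains. By \eqref{eq:weight} the dual graph is a tree, and any further piece is planar, so has valence at least three. The tree then has at most two leaves, which rules out such a piece. So the two domains are the sides of a separating curve.

Two distinct separating curves are disjoint exactly when a side of one lies in a side of the other, and this is detected by their sets of handles. Thus $\phi$ extends to an automorphism of $\cC_{ss}(S)$, and Theorem \ref{thm:ss} applies.

\medskip

In both cases, after composing $\Phi$ with a mapping class we may assume that $\phi$ is the identity. Fix handle boundaries $a,a'$ which fill $S$. Every domain intersects $a$ or $a'$. So for each $r$, the projections of $N_{r}(\cQ(a))\cap N_{r}(\cQ(a'))$ to all domains have diameter bounded in terms of $r$. By Theorem \ref{thm:mm}(2), this set has finite diameter $D(r)$.

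There are finitely many orbits of pants decompositions. So there is $r_{0}=r_{0}(S)$ such that each $P\in\cP(S)$ is within $r_{0}$ of both $\cQ(fa)$ and $\cQ(fa')$, for some $f\in\Mod(S)$. By Corollary \ref{cor:regions}, $\Phi(P)$ is within $r_{1}$ of the same two sets, where $r_{1}\geq r_{0}$ depends only on $K$ and $S$. Therefore $d(P,\Phi(P))\leq D(r_{1})$.
\end{proof}

In particular, for $\xi(S)\geq 4$ the group of quasi-isometries of $\cT(S)$, taken modulo bounded distance, is $\Mod(S)$. Table \ref{table:rigid} summarizes Theorems \ref{thm:ss} and \ref{thm:main}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\geq 7$ & R & R & R & R & R & R \\ \hline
$6$ & -- & R & R & R & R & R \\ \hline
$5$ & -- & \textbf{N} & R & R & R & R \\ \hline
$4$ & -- & \textbf{N} & \textbf{N} & R & R & R \\ \hline
$3$ & & -- & \textbf{N} & \textbf{N} & R & R \\ \hline
$2$ & & -- & \textbf{N}$^{*}$ & \textbf{N} & \textbf{N} & R \\ \hline
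$1$ & & -- & \textbf{N}$^{*}$ & R & R & R \\ \hline
$0$ & & & -- & R & R & R \\ \hline\hline
$n\uparrow\ g\rightarrow$ & $0$ & $1$ & $2$ & $3$ & $4$ & $\geq 5$ \\ \hline
\end{tabular}
\end{center}
\caption{The space $\cT(S_{g,n})$ is quasi-isometrically rigid at all entries R and \textbf{N}. The entries \textbf{N} are the nine new cases \eqref{eq:nine}. A star marks the two for which $\cC_{ss}(S)$ is not rigid. A dash marks $1\leq\xi(S)\leq 3$, which is not treated here.}
\label{table:rigid}
\end{table}

\begin{thebibliography}{99}

\bibitem{bdm} J.~Behrstock, C.~Dru\c{t}u, and L.~Mosher, \emph{Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity}, Math. Ann. \textbf{344} (2009), 543--595.

\bibitem{bhs} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. \textbf{170} (2021), 909--996.

\bibitem{bkmm} J.~Behrstock, B.~Kleiner, Y.~Minsky, and L.~Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. \textbf{16} (2012), 781--888.

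\bibitem{behrstockminsky} J.~Behrstock and Y.~Minsky, \emph{Dimension and rank for mapping class groups}, Ann. of Math. \textbf{167} (2008), 1055--1077.

\bibitem{bowditchteich} B.~Bowditch, \emph{Large-scale rank and rigidity of the Teichm\"uller metric}, J. Topol. \textbf{9} (2016), 985--1020.

\bibitem{bowditchss} B.~Bowditch, \emph{Rigidity of the strongly separating curve graph}, Michigan Math. J. \textbf{65} (2016), 813--832.

\bibitem{bowditchwp} B.~Bowditch, \emph{Large-scale rank and rigidity of the Weil--Petersson metric}, Groups Geom. Dyn. \textbf{14} (2020), 607--652.

\bibitem{brendlemargalit} T.~Brendle and D.~Margalit, \emph{Commensurations of the Johnson kernel}, Geom. Topol. \textbf{8} (2004), 1361--1384; addendum, \textbf{12} (2008), 97--101.

\bibitem{brock} J.~Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003), 495--535.

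\bibitem{brockfarb} J.~Brock and B.~Farb, \emph{Curvature and rank of Teichm\"uller space}, Amer. J. Math. \textbf{128} (2006), 1--22.

\bibitem{brockmasur} J.~Brock and H.~Masur, \emph{Coarse and synthetic Weil--Petersson geometry: quasi-flats, geodesics and relative hyperbolicity}, Geom. Topol. \textbf{12} (2008), 2453--2495.

\bibitem{emr} A.~Eskin, H.~Masur, and K.~Rafi, \emph{Rigidity of Teichm\"uller space}, Geom. Topol. \textbf{22} (2018), 4259--4306.

\bibitem{primer} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{farbmosher} B.~Farb and L.~Mosher, \emph{The geometry of surface-by-free groups}, Geom. Funct. Anal. \textbf{12} (2002), 915--963.

\bibitem{hamenstadt} U.~Hamenst\"adt, \emph{Geometry of the mapping class groups III: Quasi-isometric rigidity}, arXiv:math/0512429.

\bibitem{hurewiczwallman} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

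\bibitem{kls} R.~Kent, C.~Leininger, and S.~Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. \textbf{637} (2009), 1--21.

\bibitem{kida} Y.~Kida, \emph{Automorphisms of the Torelli complex and the complex of separating curves}, J. Math. Soc. Japan \textbf{63} (2011), 363--417.

\bibitem{kleinerleeb} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem{korkmaz} M.~Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. \textbf{95} (1999), 85--111.

\bibitem{kra} I.~Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. \textbf{146} (1981), 231--270.

\bibitem{lms} C.~Leininger, M.~Mj, and S.~Schleimer, \emph{The universal Cannon--Thurston map and the boundary of the curve complex}, Comment. Math. Helv. \textbf{86} (2011), 769--816.

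\bibitem{mangionisisto} G.~Mangioni and A.~Sisto, \emph{Rigidity of mapping class groups mod powers of twists}, arXiv:2212.11014.

\bibitem{mm1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{mm2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{putman} A.~Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. \textbf{54} (2008), 287--301.

\bibitem{rafischleimer} K.~Rafi and S.~Schleimer, \emph{Curve complexes are rigid}, Duke Math. J. \textbf{158} (2011), 225--246.

\bibitem{schwartz} R.~Schwartz, \emph{Symmetric patterns of geodesics and automorphisms of surface groups}, Invent. Math. \textbf{128} (1997), 177--199.

\bibitem{sultan} H.~Sultan, \emph{The asymptotic cone of Teichm\"uller space: thickness and divergence}, arXiv:1211.6691.

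\bibitem{wolpert} S.~Wolpert, \emph{Geometry of the Weil--Petersson completion of Teichm\"uller space}, Surveys in Differential Geometry VIII, International Press, 2003, 357--393.

\bibitem{yamada} S.~Yamada, \emph{On the geometry of Weil--Petersson completion of Teichm\"uller spaces}, Math. Res. Lett. \textbf{11} (2004), 327--344.

\end{thebibliography}

\end{document}
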